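# Periods of piecewise affine contractions with algebraic parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a piecewise affine contraction of an interval, injective or not, with any number of pieces. When its parameters are algebraic, we show that all its itineraries are eventually periodic. For a fixed number field, set of slopes and number of pieces, the period is at most linear in the logarithmic height of $f$. For the contracted rotation $x\mapsto\{\lambda x+\delta\}$ with $\lambda=a/b$ fixed and $\delta=r/s$, the denominator of the rotation number is at most $(2+o(1))\log s/\log(b/a)$, and the constant $2$ is best possible. We also give an effective bound of order $\log s$, which proves a conjecture of Laurent and Nogueira.

## 1. Introduction

Throughout, $I=[0,1)$.

**Definition 1.** A map $f:I\to I$ is a *piecewise affine contraction* if $I$ is the disjoint union of intervals $I_1,\dots,I_N$, possibly reduced to points, such that
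$$f(x)=\lambda_ix+\beta_i\quad(x\in I_i),\qquad 0<|\lambda_i|<1 .$$
Its *parameters* are the slopes $\lambda_i$, the numbers $\beta_i$ and the endpoints of the *pieces* $I_i$. The *itinerary* of $x$ is the sequence of pieces containing $x,f(x),f^2(x),\dots$

The basic example is the contracted rotation $x\mapsto\{\lambda x+\delta\}$, where $0<\lambda<1$ and $\delta\in I$. Laurent and Nogueira [LN1] proved that its rotation number $\rho_{\lambda,\delta}$ is rational when $\lambda$ and $\delta$ are algebraic. This was extended in [LN2, GLN] to injective maps with two increasing branches, one of which may be expanding. These proofs combine explicit formulae with the transcendence of values of Hecke–Mahler series [LvdP].

With more pieces, periodic attractors are typical [NPR, Ga], but Cantor attractors do occur [Pi]. The transcendence criteria of [AB, LOW, Ng, SS] concern a single base and sequences with strong repetition properties, so they do not cover general itineraries.

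Our first aim is to treat all piecewise affine contractions. Let $K\subset\mathbb R$ be a number field of degree $d$, and let $h$ be $d$ times the absolute logarithmic Weil height. If the parameters of $f$ lie in $K$, let $h(f)$ be $1$ plus the largest of their heights.

**Theorem 1.** *Let $\Lambda\subset K$ be finite and let $N\ge1$. There is a constant $C=C(K,\Lambda,N)$ with the following property. If $f$ is a piecewise affine contraction with at most $N$ pieces, with parameters in $K$ and slopes in $\Lambda$, then the itinerary of every $x\in I$ is eventually periodic, with preperiod and period at most $C\,h(f)$.*

Thus a piecewise affine contraction with algebraic parameters has finitely many $\omega$-limit sets, and each of them is finite.

For contracted rotations we can determine the best constant. Let $q(\lambda,\delta)$ be the denominator of $\rho_{\lambda,\delta}$. The only earlier bound that we know of is [LN1, Theorem 2]. For $\lambda=a/b$ and $\delta=r/s$ with $b>a^{(1+\sqrt5)/2}$, it bounds $q(\lambda,\delta)$ by a constant times a power of $s$. The true order is $\log s$, with no condition on $\lambda$.

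**Theorem 2.** *Let $\lambda\in K$ with $0<\lambda<1$, and let $\varepsilon>0$. For every $\delta\in K\cap I$,*
$$q(\lambda,\delta)\le(2+\varepsilon)\frac{h(\delta)}{\log(1/\lambda)}+C(K,\lambda,\varepsilon).$$
*Conversely, $q(\lambda,\delta)\ge 2h(\delta)/\log(1/\lambda)-C'(K,\lambda)$ for infinitely many $\delta\in K\cap I$.*

The constants $C$ in Theorems 1 and 2 come from the Subspace Theorem, and our proofs do not make them effective. A different method gives an effective bound which is uniform in $\lambda$.

**Theorem 3.** *Let $\lambda,\delta\in K\cap I$ with $\lambda>0$, and put $\kappa=h(\lambda)/\log(1/\lambda)\ge1$. Then*
$$q(\lambda,\delta)\le c(d)\,\kappa^{32}\Big(1+\frac{h(\delta)}{h(\lambda)}\Big),$$
*where $c(d)$ is effectively computable and depends only on $d$.*

It is conjectured in [LN1] that the golden ratio in their hypothesis can be replaced by any $\gamma>1$, possibly at the cost of a larger bound. Since $b>a^\gamma$ implies $\kappa<\gamma/(\gamma-1)$, the conjecture holds in the following effective form.

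**Corollary 4.** *Let $\lambda=a/b$ and $\delta=r/s$ be reduced fractions in $(0,1)$, with $b>a^\gamma$ and $\gamma>1$. Then*
$$q(\lambda,\delta)\le c(1)\Big(\frac{\gamma}{\gamma-1}\Big)^{32}\,\frac{\log(sb)}{\log b}.$$

We need the following facts about the rotation number. They are due to Ding and Hemmer [DH] and to Bugeaud [Bu]; see [LN1, Theorem 3].

**Theorem 5.** *For fixed $\lambda$, the map $\delta\mapsto\rho_{\lambda,\delta}$ is continuous and non-decreasing from $I$ onto $I$.*

*(i) It takes an irrational value $\rho$ only at*
$$\delta=(1-\lambda)\Big(1+\lambda\sum_{k\ge0}u_k\lambda^k\Big),\qquad u_k=[(k+2)\rho]-[(k+1)\rho].$$

*(ii) For $k\ge2$, it takes the value $1/k$ exactly when*
$$1+\frac{\lambda^k}{1-\lambda^k}\le\frac{\delta}{1-\lambda}\le1+\frac{\lambda^{k-1}}{1-\lambda^k}.$$

Section 2 gives lower bounds for linear forms whose coefficients are sums of units. In Section 3 we cut an orbit into blocks of boundedly many kinds and deduce Theorem 1. Theorem 2 is proved in Section 4. Section 5, which does not use the Subspace Theorem, contains the proof of Theorem 3.

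## 2. Sums of units

We normalize the absolute values $|\cdot|_w$ of $K$ so that the product formula holds and the place $v$ given by $K\subset\mathbb R$ carries the usual absolute value. For a non-zero vector $\mathbf X$, put $|\mathbf X|_w=\max|X_i|_w$ and $h(\mathbf X)=\sum_w\log|\mathbf X|_w$. Thus $h(x)=h((1,x))$. We use the elementary height inequalities freely, including Liouville's inequality $|x|\ge e^{-h(x)}$ for $x\ne0$.

Let $\Gamma_0\subset K^\times$ be an infinite, finitely generated group. Let $S$ be a finite set of places, containing the archimedean ones, such that $\Gamma_0$ consists of $S$-units. We recall the Subspace Theorem of Schmidt and Schlickewei and its consequence for unit equations [BG, Chapter 7].

**Theorem 6.** *(i) Let $D\ge2$ and $\varepsilon>0$. For each $w\in S$, let $\mathcal L_{w,1},\dots,\mathcal L_{w,D}$ be independent linear forms on $K^D$. The non-zero $\mathbf X\in K^D$ with*
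$$\sum_{w\in S}\sum_{j}\log\frac{|\mathcal L_{w,j}(\mathbf X)|_w}{|\mathbf X|_w}<-(D+\varepsilon)h(\mathbf X)$$
*lie in finitely many proper subspaces.*

*(ii) Let $c_1,\dots,c_k\in K^\times$. Up to proportionality, the equation $\sum c_ix_i=0$ has finitely many solutions in $\Gamma_0^k$ with no vanishing proper subsum.*

### 2.1. A field of sequences

Fix a sequence $L_n\to\infty$ and a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Limits and the words "almost all $n$" refer to $\mathcal U$. This avoids repeated extraction of subsequences: bounded real sequences converge, and a sequence with finitely many values is constant for almost all $n$.

Let $\mathcal K$ be the set of sequences $(x_n)$ in $K$ with $h(x_n)=O(L_n)$, two sequences being identified if they agree for almost all $n$. It is a field containing $K$. Put
$$\nu_w(x)=-\lim\frac{\log|x_n|_w}{L_n},\qquad \nu=\nu_v,\qquad \hat h(x)=\lim\frac{h(x_n)}{L_n},$$
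and use the same notation for vectors. Each $\nu_w$ is a valuation which is trivial on $K^\times$, and $\nu_w(\mathbf Y)=\min\nu_w(Y_i)$.

Let $\Gamma\subset\mathcal K^\times$ be the group of sequences with terms in $\Gamma_0$, and let $A\subset\mathcal K$ be its $K$-linear span. The product formula gives
$$\sum_{w\in S}\nu_w(z)=0\qquad(z\in\Gamma).\tag{1}$$

Elements of $\Gamma$ which are pairwise non-proportional over $K$ are linearly independent over $K$. Indeed, a minimal relation holds for almost all $n$ with no vanishing proper subsum, and Theorem 6 (ii) then forces the ratios of its terms to lie in $K$. Moreover $\Gamma/(\Gamma\cap K)$ is torsion-free, because an element of $K$ has finitely many $k$-th roots. Hence every finite subset of $A$ lies in a Laurent polynomial ring $K[t_1^{\pm1},\dots,t_g^{\pm1}]$, where $g\ge1$ and the $t_i\in\Gamma$ are algebraically independent over $K$.

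For non-zero $P\in A$, let $\operatorname{ord}P$ and $\deg P$ be the least and the greatest value of $\nu$ on the monomials of $P$. They do not depend on the choice of the $t_i$. We put $\deg0=-\infty$. We order the monomials first by $\nu$ and then lexicographically. This total order is compatible with multiplication.

Let $B$ be the set of monomials with all exponents in $[-T,T]$, and let $K[B]$ be its span. Given Laurent polynomials $P_1,\dots,P_k$, not all zero, let $B'$ be the set of monomials $z$ such that all the $zP_i$ lie in $K[B]$. The extreme exponents of each variable add under multiplication. Therefore, for a Laurent polynomial $c$,
$$cP_1,\dots,cP_k\in K[B]\iff c\in K[B'],\qquad\text{and}\qquad |B'|/|B|\to1\ \ (T\to\infty).\tag{2}$$

### 2.2. A separation property

**Lemma 7.** *Let $\mathbf Y\in\mathcal K^k$ be non-zero. Let $\mathcal V$ be the $K$-span of the $zY_i$ with $z\in B$, and assume $D=\dim\mathcal V\ge2$. For each $w\in S$, let $\mathcal B_w$ be a basis of $\mathcal V$. Then*
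$$\sum_{w\in S}\sum_{E\in\mathcal B_w}\big(\nu_w(E)-\nu_w(\mathbf Y)\big)\le D\,\hat h(\mathbf Y).$$

*Proof.* Choose a basis $\mathbf X=(X_1,\dots,X_D)$ of $\mathcal V$ among the $zY_i$. Each $\mathcal B_w$ consists of independent linear forms in $\mathbf X$ with coefficients in $K$. The vectors $\mathbf X_n$ avoid any given finite union of proper subspaces for almost all $n$. Theorem 6 (i) thus gives
$$-\sum_{w\in S}\sum_{E\in\mathcal B_w}\log|E_n|_w\le D\sum_{w\notin S}\log|\mathbf X_n|_w+\varepsilon h(\mathbf X_n).$$
For $w\notin S$ we have $|\mathbf X_n|_w\le|\mathbf Y_n|_w$. So the sum on the right is at most $h(\mathbf Y_n)-\sum_{w\in S}\log|\mathbf Y_n|_w$. Divide by $L_n$, take the limit, and let $\varepsilon\to0$. ∎

In the next proof, one small linear form is multiplied by many monomials. This device comes from the work of Bugeaud, Corvaja and Zannier [BCZ, CZ2].

**Lemma 8.** *Let $Y_1,\dots,Y_k\in\mathcal K$ be linearly independent over $A$. If $E=\sum P_iY_i$ with $P_i\in A$ and $P_1\ne0$, then*
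$$\nu(E)\le\operatorname{ord}P_1+\nu(\mathbf Y)+k\,\hat h(\mathbf Y).$$

*Proof.* Dividing by a monomial, we may assume that the smallest monomial of $P_1$ is $1$. Then $\operatorname{ord}P_1=0$ and $B'\subset B$.

The $k|B|$ elements $zY_i$ form a basis of $\mathcal V$, which we take as $\mathcal B_w$ for $w\ne v$. To obtain $\mathcal B_v$, replace $zY_1$ by $zE$ for every $z\in B'$. This is again a basis, since the change is triangular for our order on monomials. By (1), Lemma 7 yields
$$|B'|\big(\nu(E)-\nu(\mathbf Y)\big)\le k|B|\,\hat h(\mathbf Y).$$
Now let $T\to\infty$. ∎

**Corollary 9.** *For every finite set $\mathcal Y\subset\mathcal K$ there is a real number $C_0$ with the following property. If $E=\sum_{Y\in\mathcal Y}P_YY$ with $P_Y\in A$ and $\deg P_Y\le0$, then $E=0$ or $\nu(E)\le C_0$.*

*Proof.* Choose a maximal $A$-independent family $Y_1,\dots,Y_k$ in $\mathcal Y$, and a non-zero $Q\in A$ with $Q\mathcal Y\subset\sum AY_i$. Then $QE=\sum R_iY_i$, where the $\deg R_i$ are bounded above independently of $E$. If $E\ne0$, some $R_i$ is non-zero, and Lemma 8 bounds $\nu(Q)+\nu(E)$ from above. ∎

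### 2.3. The case of one slope

Here $\Gamma_0=\lambda^{\mathbb Z}$ with $0<\lambda<1$. Rational approximations to quotients of power sums were studied in [CZ1]. Inequality (3) below is a variant of results of [CZ2, Le].

**Lemma 10.** *Let $P,Q\in A$ with $Q\ne0$, $\operatorname{ord}Q=0$ and $\deg P,\deg Q\le\alpha$. If $\eta\in\mathcal K$ and $E=Q\eta-P\ne0$, then*
$$\nu(E)\le\max\big(2\hat h(\eta),\ \hat h(\eta)+\alpha\big).$$

*Proof.* Put $\mathbf Y=(\eta,1)$. If $\eta$ and $1$ are independent over $A$, Lemma 8 gives $\nu(E)\le2\hat h(\eta)$.

Otherwise $\eta=P_0/Q_0$ with coprime Laurent polynomials $P_0,Q_0$. We may assume that the smallest monomial occurring in $P_0$ or $Q_0$ is $1$. Let $z^*$ be the largest one. We claim that
$$\nu(z^*)\le\hat h(\eta).\tag{3}$$

Define $B'$ using $P_0$ and $Q_0$. The space $\mathcal V$ has the $2|B|$ generators $z$ and $z\eta$, with $z\in B$. By coprimality and (2), the relations $zP_0=zQ_0\eta$ with $z\in B'$ form a basis of the relations between these generators. So $D=2|B|-|B'|$.

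Put $z_w=z^*$ if $|\lambda|_w>1$, and $z_w=1$ otherwise. If $z_w$ occurs in $P_0$, delete the generators $zz_w$ with $z\in B'$. If not, delete the generators $zz_w\eta$ with $z\in B'$. As $z_w$ is an extreme monomial, the relations form a triangular system in the deleted generators. Hence the remaining $D$ generators form a basis $\mathcal B_w$. Lemma 7 and (1) give
$$-|B'|\sum_{|\lambda|_w>1}\nu_w(z^*)\le(2|B|-|B'|)\,\hat h(\eta).$$
Since $z^*$ is a sequence of powers of $\lambda$, the left side equals $|B'|\kappa\,\nu(z^*)$, where $\kappa=h(\lambda)/\log(1/\lambda)\ge1$. Letting $T\to\infty$ proves (3).

Finally, $Q_0E=QP_0-PQ_0$ is a non-zero element of $A$, and $\nu(Q_0)\ge0$. Lemma 8 with $k=1$ and $Y_1=1$ gives
$$\nu(E)\le\nu(Q_0E)\le\deg(QP_0-PQ_0)\le\alpha+\nu(z^*),$$
and (3) concludes the proof. ∎

## 3. Algebraic parameters

This section contains the proof of Theorem 1. We may assume that all slopes have absolute value at most $1/4$. Indeed, we can replace $f$ by an iterate $f^j$, with $j$ depending only on $\Lambda$. Its pieces are the intervals on which the first $j$ terms of the itinerary are constant, and $h(f^j)=O(h(f))$. The constants $c_1,\dots,c_4$ below depend only on $K$, $\Lambda$ and $N$.

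Let $\mathcal D$ be the set of endpoints of the pieces. For an orbit $x_k=f^k(x)$, put $D_k=\operatorname{dist}(x_k,\mathcal D)$. The *sign* of the time $k$ is the sign of the product of the first $k$ slopes used. We call the orbit *free up to $T$* if the points $x_k$, $0\le k\le T$, have pairwise distinct itineraries. We must show that this forces $T=O(h(f))$.

### 3.1. Two lemmas

**Lemma 11.** *There is an integer $c_1\ge1$ such that, if the orbit is free up to $T$ and the times $k<k'\le T$ have the same sign, then*
$$|x_k-x_{k'}|>e^{-c_1(k'-k+h(f))}.$$

*Proof.* For $0\le t\le k'-k$, let $g_t$ be the composition of the $t$ branches used from time $k$ on. The map $g=g_{k'-k}$ has slope in $(0,1/4]$, so its fixed point $\xi$ satisfies $|x_k-\xi|\le2|x_k-x_{k'}|$. Freeness gives $x_k\ne\xi$. Let $J$ be the interval from $\xi$, excluded, to $x_k$, included.

The numbers $g_t(\xi)-c$ with $c\in\mathcal D$ have height $O(k'-k+h(f))$. Suppose that the inequality fails, with $c_1$ large. By Liouville's inequality, no interval $g_t(J)$ then meets $\mathcal D$. So $g_t(J)$ lies in the piece containing $x_{k+t}$. Since $g(J)\subset J$, all points of $J$ have the same itinerary. But $x_k$ and $x_{k'}$ both lie in $J$, a contradiction. ∎

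**Lemma 12.** *There is an integer $c_2$ with the following property. Let $a\ge0$ and $L\ge h(f)$ be integers. If the orbit is free up to $a+c_2L$, then $D_k\le e^{-L}$ for some $k\in[a,a+c_2L]$.*

*Proof.* Put $c_2=4N+1+c_1(4N+2)$ and $b=a+c_2L$. Suppose that $D_k>e^{-L}$ throughout $[a,b]$. Call $k\in[a,b]$ *dominant* if $D_{k+t}\ge4^{-t}D_k$ whenever $0\le t\le b-k$.

For $i\in[a,b]$, a time $k$ minimizing $4^kD_k$ on $[i,b]$ is dominant. It satisfies $4^{k-i}\le D_i/D_k<e^L$, so $k<i+L$. Hence there are at least $4N+1$ dominant times in $[a,a+(4N+1)L)$. Two of them, $k$ and $k'$, have the same sign and are such that $x_k$ and $x_{k'}$ lie in the same piece, with the same nearest endpoint. Name them so that $D_{k'}\le D_k$. Then $|x_k-x_{k'}|<D_k$.

By induction on $t\le b-k$, we get
$$|x_{k+t}-x_{k'+t}|<4^{-t}D_k\le D_{k+t},$$
so that $x_{k+t}$ and $x_{k'+t}$ lie in the same piece. Take $t=c_1(4N+2)L$. The times $k+t$ and $k'+t$ are at most $b$ and have the same sign. As $t\ge c_1(|k-k'|+h(f))$, this contradicts Lemma 11. ∎

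### 3.2. Proof of Theorem 1

Suppose that there are maps $f_n$ with orbits free up to $T_n$, where $T_n/h(f_n)\to\infty$. Choose integers $L_n$ with
$$L_n/h(f_n)\to\infty,\qquad T_n/L_n\to\infty .$$
We apply Section 2 to the group $\Gamma_0$ generated by the possible slopes. We omit the index $n$, which is always large. Lemmas 11 and 12 are then available at all times $O(L)$.

*Cutting the orbit into blocks.* Put $R=e^{-L}$. A *type* $\tau$ is a piece together with one of its endpoints, so there are at most $2N$ types. Let $U_\tau$ be the set of points of that piece within distance $R$ of that endpoint. Fix $y_\tau\in U_\tau$, and let $t_\tau\le\infty$ be the first time $t\ge1$ with $\operatorname{dist}(f^t(y_\tau),\mathcal D)\le R/2$.

Suppose that $x_k\in U_\tau$. By induction, $x_{k+t}$ and $f^t(y_\tau)$ lie in the same piece for $t<t_\tau$, and are within $4^{-t}R$ of each other for $t\le t_\tau$. Hence
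$$D_{k+t}>R/4\quad(0<t<t_\tau),\qquad D_{k+t_\tau}\le R\quad\text{if }t_\tau<\infty.\tag{4}$$

Let $k_0$ be the first time with $D_{k_0}\le R$. Given $k_i$, choose a type $\tau_i$ with $x_{k_i}\in U_{\tau_i}$, and put $k_{i+1}=k_i+t_{\tau_i}$. By (4), every time $k$ with $D_k\le R/4$ is one of the $k_i$. Lemma 12, applied with $L+2$, shows that $k_0=O(L)$ and that, for each fixed $i$,
$$k_{i+1}-k_i\le c_3L.\tag{5}$$
Among $k_i,\dots,k_{i+4N}$, two times have the same type and the same sign. The corresponding points are within $R$ of each other. So Lemma 11 gives
$$k_{i+4N}-k_i\ge L/(2c_1)\qquad\text{whenever }k_{i+4N}\le T.\tag{6}$$

*Passing to $\mathcal K$.* Let $G_i(X)=z_iX+Y_i$ be the composition of the branches used between the times $k_i$ and $k_{i+1}$. It depends only on $\tau_i$. By (5), its coefficients have height $O(L)$, and $e^{-c_4L}\le|z_i|\le1$.

For fixed $i$, the type $\tau_i$ and the sign of $k_i$ are constant for almost all $n$. We thus obtain elements $z_i\in\Gamma$ and $Y_i\in\mathcal K$ taking at most $2N$ values. Let $\mathcal Y\subset\mathcal K$ consist of the $Y_i$ and the endpoints of the pieces, and let $C_0$ be given by Corollary 9. (Treating the coefficients of long compositions as new variables is an idea also found in [AF].)

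By (6), there is $M$ such that $\nu(z_i\cdots z_{i+M-1})>C_0$ for all $i$. Put $M'=2(2N)^M$, and choose an integer $M''\ge3$ with
$$M''-c_4M'>\max(C_0,\ c_1c_3M').\tag{7}$$

*Pulling back an endpoint.* By Lemma 12, there are $c\in\mathcal D$ and a time $k\ge k_{M+M'}$, with $k=O(L)$, such that $|x_k-c|\le e^{-M''L}$. This time is some $k_j$ with $j\ge M+M'$. By (6), $j$ is bounded, hence constant for almost all $n$.

Put $\xi_j=c$, and $\xi_i=(\xi_{i+1}-Y_i)/z_i$ for $j-M'\le i<j$. Then
$$|x_{k_i}-\xi_i|\le e^{-(M''-c_4M')L}\qquad(j-M'\le i\le j).\tag{8}$$
Since $\nu(z_i^{-1})\le0$, every $\xi_i$ is a combination of elements of $\mathcal Y$ whose coefficients lie in $A$ and have degree at most $0$.

Among these $M'+1$ indices there are two, $i<i'$, for which $k_i$ and $k_{i'}$ have the same sign and
$$(\tau_{i-M},\dots,\tau_{i-1})=(\tau_{i'-M},\dots,\tau_{i'-1}).$$
Hence $|x_{k_i}-x_{k_{i'}}|\le|z_{i-M}\cdots z_{i-1}|$. With (7) and (8), this gives $\nu(\xi_i-\xi_{i'})>C_0$. By Corollary 9, $\xi_i=\xi_{i'}$. Therefore, for almost all $n$,
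$$|x_{k_i}-x_{k_{i'}}|\le2e^{-(M''-c_4M')L}.$$
On the other hand, Lemma 11 and (5) bound this distance from below by $e^{-c_1c_3M'L-o(L)}$. This contradicts (7). ∎

### 3.3. A remark on reachability

Given $f$, $x$ and $y$ algebraic, one can decide whether $y$ lies in the orbit of $x$. Compute the orbit until there are times $k<k'$ of the same sign such that either $x_k=x_{k'}$, or the interval $J$ of Lemma 11 follows the same branches as $x_k$ for $k'-k$ steps. By Theorem 1, this happens. From then on, the orbit is a finite union of explicit monotone sequences $(\xi+cz^i)_{i\ge0}$, for which the question is elementary. Decidability was proved in [GKO] for injective maps with two pieces, contracting or not.

## 4. The height of the rotation number

From now on, $\lambda,\delta\in K$ and $\ell=\log(1/\lambda)$. We may assume that $q=q(\lambda,\delta)\ge2$. By the theorems of Kronecker and Northcott, $h(\lambda)$ is bounded below by an effective positive constant depending only on $d$.

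### 4.1. On standard words

Write $\rho_{\lambda,\delta}=p/q=[0;a_1,\dots,a_J]$ with $a_J\ge2$, and put
$$\rho=[0;a_1,\dots,a_J,1,1,1,\dots],\qquad \delta=(1-\lambda)(1+\lambda y).$$
Let $p_j/q_j$ be the convergents of $\rho$. Then $q_0=1$, $q_J=q$ and $q_{J-1}\le q/2$. Let $u=u_0u_1\cdots$ be the Sturmian word attached to $\rho$ in Theorem 5. For a finite or infinite word $W=w_0w_1\cdots$, put $W(t)=\sum w_kt^k$.

The standard words are
$$W_{-1}=1,\quad W_0=0,\quad W_1=0^{a_1-1}1,\quad W_{j+1}=W_j^{a_{j+1}}W_{j-1}\quad(j\ge1).$$
For $j\ge0$ they have the following properties [Lo, Chapter 2].

* The length of $W_j$ is $q_j$, and $W_{j+1}$ is a prefix of $u$.
* Without its last letter, $W_{j+1}$ is a prefix of $W_j^\infty$.
* The words $W_jW_{j-1}$ and $W_{j-1}W_j$ differ exactly by the exchange of their last two letters, which are distinct.

Put $\pi_j=W_j(\lambda)/(1-\lambda^{q_j})$.

**Lemma 13.** *We have $|y-u(\lambda)|\le\lambda^{q-2}/(1-\lambda)$ and*
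$$0<|y-\pi_j|\le\frac{2\lambda^{q_{j+1}-2}}{1-\lambda}\qquad(0\le j<J).$$

*Proof.* For $|\rho'-p/q|<q^{-2}$ and $1\le k<q$, the integer $[k\rho']$ does not depend on $\rho'$. So the words attached to the irrational numbers in this range, which include $\rho$, share their first $q-2$ letters. By Theorem 5, $y$ lies between the values at $\lambda$ of two such words. This proves the first inequality.

The upper bound for $|y-\pi_j|$ follows, because $u$ and $W_j^\infty$ share their first $q_{j+1}-1$ letters.

As $T\to\infty$, the word attached to $[0;a_1,\dots,a_j,T,1,1,\dots]$ tends to $W_j^\infty$. If $y=\pi_j$, continuity would therefore give $\rho_{\lambda,\delta}=p_j/q_j$, which is false for $j<J$. ∎

Fix $j\ge0$. Put $U=W_j$ and $V=W_{j-1}$, and let $m\ge m'$ be their lengths. The third property above gives
$$\Delta(t):=(1-t^m)V(t)-(1-t^{m'})U(t)=\pm t^{m+m'-2}(1-t).$$
Let $W$ be a concatenation of blocks $U$ and $V$. Let $F_W(t)$ be the sum of the $t^k$ over the starting positions $k$ of the blocks $V$, and let $\tilde F_W(t)$ be the same sum for the blocks $U$. Then $W(t)=U(t)\tilde F_W+V(t)F_W$, and by telescoping $(1-t^m)\tilde F_W+(1-t^{m'})F_W=1-t^{|W|}$. Hence
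$$(1-t^m)W(t)=(1-t^{|W|})U(t)+\Delta(t)F_W(t),\tag{9}$$
where $t^{|W|}=0$ if $W$ is infinite. Accordingly we set
$$\eta=\frac{(1-\lambda^m)y-U(\lambda)}{\Delta(\lambda)}.$$
This is an affine function of $\delta$ whose coefficients have height $O(m\,h(\lambda))$. So
$$h(\eta)\le h(\delta)+O(m\,h(\lambda)),\tag{10}$$
with an effective constant depending only on $d$.

### 4.2. Proof of the upper bound in Theorem 2

If the bound fails, there is a sequence of values of $\delta$ with $q\to\infty$ and $h(\delta)\le q\ell/(2+\varepsilon)$. We apply Section 2 with $L=q$ and $\Gamma_0=\lambda^{\mathbb Z}$.

Fix a small $\theta>0$, and choose $j<J$ with $q_j\le\theta q<q_{j+1}$. The word $W=W_{J-1}$ is a product of copies of $W_j$ and $W_{j+1}$. It is therefore a product of blocks $U$ and $V$ with at most $1/\theta$ blocks $V$. Thus
$$P=F_W(\lambda),\qquad Q=1-\lambda^{q_{J-1}}$$
define elements of $A$, with $\operatorname{ord}Q=0$ and $\deg P,\deg Q\le\ell/2$. By (9),
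$$E:=Q\eta-P=\frac{Q\,(1-\lambda^m)(y-\pi_{J-1})}{\Delta(\lambda)}.$$

Lemma 13 shows that $E\ne0$ and $\nu(E)\ge(1-2\theta)\ell$. Lemma 10 then gives $\hat h(\eta)\ge(\tfrac12-2\theta)\ell$. But (10) gives
$$\hat h(\eta)\le\frac{\ell}{2+\varepsilon}+O(\theta\,h(\lambda)).$$
These inequalities are incompatible when $\theta$ is small. ∎

### 4.3. Optimality

We prove the second assertion of Theorem 2. Let $k\ge2$ and
$$\delta=(1-\lambda)(1+1/X),\qquad \lambda^{-k}-1<X<\lambda^{-k}-\lambda .$$
By Theorem 5 (ii), we have $1/(k+1)<\rho_{\lambda,\delta}<1/k$. If $X\in K$, it follows that $q(\lambda,\delta)\ge2k+1$.

The interval allowed for $X$ has length $1-\lambda$. Fix an integer $n_0$ such that the lattice $n_0^{-1}\mathcal O_K$ has covering radius less than $(1-\lambda)/2$ in the Minkowski embedding. This lattice contains an element $X$ of the interval whose other conjugates have modulus at most $1$. Then $h(\delta)\le h(X)+O(1)\le k\ell+O(1)$, whence $q(\lambda,\delta)\ge2h(\delta)/\ell-O(1)$. Letting $k\to\infty$ gives infinitely many such $\delta$. ∎

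The period of an itinerary of a contracted rotation is a multiple of $q$. So the linear order in Theorem 1 is also best possible.

## 5. Proof of Theorem 3

We use Mahler's method, which underlies the qualitative theorem of [LvdP], together with a zero estimate. We keep the notation of Section 4.1. The constants implied by $\ll$ are effective and depend only on $d$. Put
$$X_0=\frac{h(\lambda)+h(\delta)}{\ell},\qquad\text{so that}\quad X_0\ge\kappa\ge1,\quad X_0\ell\gg1 .$$
We must prove that $q\ll\kappa^{31}X_0$.

For $j<J$, Lemma 13 and Liouville's inequality give $q_{j+1}\ell\ll h(\delta)+q_jh(\lambda)$. For $j\ge J$ we have $q_{j+1}\le2q_j$. Hence
$$q_{j+1}\ll\kappa\max(q_j,X_0)\qquad(j\ge0).\tag{11}$$
In particular, if $X\ge X_0$, the least denominator $q_j>X$ is $\ll\kappa X$.

This has two consequences. First, let $\|\cdot\|$ be the distance to the nearest integer. Since $\|g\rho\|>1/(2q_j)$ for $0<g<q_j$, we have
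$$\|g\rho\|\gg\frac1{\kappa\max(g,X_0)}\qquad(g=1,2,\dots).\tag{12}$$
Second, by Morse and Hedlund [MH], if $q_j\le H<q_{j+1}$, then every factor of $u$ of length $H$ occurs in every factor of length $\mathcal R(H)=q_{j+1}+q_j+H-1$. Thus
$$\mathcal R(H)\ll\kappa H\qquad(H\ge X_0).\tag{13}$$

### 5.1. A zero estimate

Write $\operatorname{ord}_t$ for the order of vanishing at $t=0$.

**Lemma 14.** *Let $D\ge X_0$ and $M\ge1$ be integers. Let $P\in\mathbb C[t,Y]$ be non-zero, of bidegree at most $(D,M)$. Then $\operatorname{ord}_tP(t,u(t))\ll\kappa M^3D$.*

*Proof.* Factor $P$ over the field of Puiseux series. Its leading coefficient has order at most $D$. So it suffices to show that $\operatorname{ord}_t(u-G)\ll\kappa M^2D$ for each root $G$. We may replace $P$ by an irreducible factor vanishing at $G$, so that $P_Y(t,G)\ne0$.

We first construct a differential equation for $G$ by a classical dimension count (compare [BCLSS]). Let $\vartheta=t\,d/dt$, so that $\vartheta G=-tP_t/P_Y$. By induction, $P_Y^{2i}\vartheta^iG$ is a polynomial in $(t,G)$ of bidegree at most $(2iD,2iM+1)$. Put $H=10MD$. The $(2M+1)(H+1)$ series
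$$P_Y^{4M}\,t^e\,\vartheta^iG\qquad(0\le e\le H,\ 0\le i\le2M)$$
are polynomials in $(t,G)$ of bidegree at most $(H+4MD,\,4M^2+1)$. Modulo the multiples of $P$, such polynomials form a space of dimension at most
$$(H+4MD+1)M+(4M^2+2)D\le(2H+1)M<(2M+1)(H+1).$$
Hence some non-zero operator $\sum_{e=0}^Ht^eb_e(\vartheta)$ annihilates $G$, where the $b_e$ are polynomials of degree at most $2M$.

This operator does not lower the order at $0$. Therefore
$$\sum_{e=0}^Hb_e(k-e)\,u_{k-e}=0\qquad\big(H\le k<\operatorname{ord}_t(u-G)\big).$$
Suppose that $\operatorname{ord}_t(u-G)\ge(2M+1)\mathcal R(H+1)$. Then each factor $w_0\cdots w_H$ of $u$ occurs at $2M+1$ or more positions in this range. So $\sum_eb_e(X-e)w_{H-e}=0$ identically in $X$.

Let $e_0$ be the least index with $b_{e_0}\ne0$. As $u$ is not eventually periodic, it has two factors of length $H+1$ whose first difference is at position $H-e_0$. Subtracting their identities gives $b_{e_0}=0$, a contradiction. We conclude by (13). ∎

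### 5.2. The auxiliary polynomial

We choose large constants $C_1,C_2,C_3$, in this order, depending effectively on $d$. The symbols $\ll_1$ and $O_1$ allow a dependence on $C_1$, but not on $C_2$ or $C_3$.

Put $M=\lceil C_1\kappa^2\rceil$ and $T=M^{3/2}/4$. Let $m=q_j$ be the least denominator exceeding $C_2\kappa^{21}X_0$, and let $m'=q_{j-1}$. For $C_2$ large, (10) and (11) give
$$m\ll C_2\kappa^{22}X_0,\qquad m\ll\kappa m',\qquad m'>M,\qquad m'\ell\ge1,\qquad h(\eta)\ll m\,h(\lambda).\tag{14}$$
It suffices to derive a contradiction from the assumption $q\ge C_3\kappa^9m$.

Let $F=F_u$ be the series in (9). Its exponents lie in $\Sigma=\{im+i'm':i,i'\ge0\}$ and are at least $m'$ apart. Put $\mu=e^{-1/m'}$. Then $\lambda\le\mu$ and $F(\mu)<2$.

*Construction.* We seek a non-zero $P\in\mathbb Z[t,Y]$, built from the monomials $t^\sigma Y^k$ with $\sigma\in\Sigma$, $\sigma\le Mm$ and $k\le M$, such that
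$$E(t):=P(t,F(t))=\sum_{\sigma\in\Sigma}e_\sigma t^\sigma$$
has no term with $\sigma\le Tm$.

Since $\gcd(m,m')=1$ and $M<m'$, each element $\sigma\le Mm$ of $\Sigma$ has a single representation $im+i'm'$. Counting lattice points in a triangle, we find at least $M^3m/(2m')$ unknowns. The number of equations is at most
$$(T+1)(Tm/m'+1)\le M^3m/(4m').$$
Their coefficients are integers bounded by $2^M\mu^{-Tm}$. Siegel's lemma provides a solution $P$ whose length $\mathcal L$ (the sum of the absolute values of its coefficients) satisfies $\log\mathcal L\ll_1\kappa^4$. Note that
$$\sum_\sigma|e_\sigma|\mu^\sigma\le2^M\mathcal L.\tag{15}$$

By (9), $\Delta^ME$ is the value at $(t,u(t))$ of a non-zero polynomial of bidegree at most $(3Mm,M)$. By Lemma 14, the order $\sigma_0=\operatorname{ord}_tE$ therefore satisfies
$$Tm<\sigma_0\ll_1\kappa^9m.\tag{16}$$

*The first term dominates.* Let $\sigma_0+g$ be the next element of $\Sigma$, so that $1\le g\le m'$. By (14) and (16), $(\sigma_0+g)/m'\ll_1\kappa^{10}$. Hence $g=im+i'm'$ with integers satisfying $|i|+|i'|\ll_1\kappa^{10}$.

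Both $\|m\rho\|$ and $\|m'\rho\|$ are less than $1/m$, so $\|g\rho\|\ll_1\kappa^{10}/m$. By (12),
$$\max(g,X_0)\gg_1m/\kappa^{11}>C_2\kappa^{10}X_0 .$$
For $C_2$ large, the maximum must be $g$, and so $g\ell\gg_1C_2\kappa^{10}$. By (15),
$$\sum_{\sigma>\sigma_0}|e_\sigma|\lambda^\sigma\le2^M\mathcal L\,(\lambda/\mu)^{\sigma_0+g}\le\lambda^{\sigma_0}\exp\big(-g\ell+O_1(\kappa^{10})\big)\le\tfrac14\lambda^{\sigma_0},$$
again for $C_2$ large.

*Conclusion.* By (9) and Lemma 13,
$$|\eta-F(\lambda)|\le\lambda^{q-2m}(1-\lambda)^{-2}.$$
Here $\log\frac1{1-\lambda}\ll h(\lambda)\le m\ell$. We also have $\log(M3^M\mathcal L)\ll_1m\ell$. If $q\ge C_3\kappa^9m$ with $C_3$ large, then $|\eta|\le3$, and (16) gives
$$|P(\lambda,\eta)-E(\lambda)|\le M3^M\mathcal L\,|\eta-F(\lambda)|\le\tfrac14\lambda^{\sigma_0}.$$
Thus $|P(\lambda,\eta)-e_{\sigma_0}\lambda^{\sigma_0}|\le\frac12\lambda^{\sigma_0}$. Since $e_{\sigma_0}$ is a non-zero integer, $P(\lambda,\eta)\ne0$. By (15) and (16),
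$$\log|P(\lambda,\eta)|\le-Tm\ell+O_1(\kappa^{10}).$$
On the other hand, Liouville's inequality gives
$$-\log|P(\lambda,\eta)|\le d\log\mathcal L+Mm\,h(\lambda)+M\,h(\eta).$$

For $C_2$ large, both $d\log\mathcal L$ and the term $O_1(\kappa^{10})$ are at most $m\ell$. Using (14), we obtain $Tm\ell\ll Mm\,h(\lambda)$. This means $\sqrt M\ll\kappa$, with a constant independent of $C_1$, which is false for $C_1$ large.

Hence $q<C_3\kappa^9m\ll\kappa^{31}X_0$. Since $X_0=\kappa\,(1+h(\delta)/h(\lambda))$, Theorem 3 follows. ∎
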